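\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weak type and Lorentz--Morrey inequalities]{Weak type and Lorentz--Morrey inequalities with two weights on Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

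\begin{abstract}
We characterize the pairs of weights for which the Hardy--Littlewood or the fractional maximal operator maps a Morrey space $L^{p,\lm}$, $p>1$, into a Lorentz--Morrey space with arbitrary exponents $0<q<\infty$, $0<r\le\infty$. For the weak type we give a simpler criterion, which includes $p=1$. With one weight and $p>1$, the weak type $(p,p)$ does not imply the strong type. It always improves to a Lorentz--Morrey bound with some finite $r$, but no fixed $r$ works for all weights, and it guarantees the strong type exactly from the exponent $p+\lm/n$ on.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The aim of this paper is to decide for which pairs of weights a maximal operator carries a Morrey space into a Lorentz--Morrey space, and in particular into a weak Morrey space. We also determine what is left, on Morrey spaces, of the classical equivalence between the weak and the strong type.

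Let $\cQ$ be the set of axis-parallel cubes in $\R^n$, and let $l(Q)$ be the side length of $Q$. Distances are measured in the maximum norm. A weight is a non-negative locally integrable function which is not zero a.e.; we identify it with the measure it defines. The weight of the domain space is always taken positive a.e., since otherwise none of our inequalities can hold. For $0<\lm,\mu<n$ put
$$
\|f\|_{L^{p,\lm}(v)}=\sup_{Q\in\cQ}\frac{\|f1_Q\|_{L^p(v)}}{l(Q)^{\lm/p}},
\qquad
\|g\|_{L^{(q,r),\mu}(u)}=\sup_{Q\in\cQ}\frac{\|g1_Q\|_{L^{q,r}(u)}}{l(Q)^{\mu/q}},
$$
where
$$
\|g\|_{L^{q,r}(u)}^r=r\int_0^\infty t^{r-1}u(\{|g|>t\})^{r/q}\,dt,
\qquad
\|g\|_{L^{q,\infty}(u)}=\sup_{t>0}t\,u(\{|g|>t\})^{1/q}.
$$
Thus $r=q$ gives the Morrey space $L^{q,\mu}(u)$, and $r=\infty$ gives the weak Morrey space. For $0\le\al<n$ let
$$
M_\al f(x)=\sup_{Q\in\cQ,\ Q\ni x}l(Q)^{\al-n}\int_Q|f|,\qquad M=M_0.
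$$
Finally, set
$$
N(Q)=\sup\Big\{\int_Q|f|:\ \|f\|_{L^{p,\lm}(v)}\le1\Big\}.
$$

Let $1<p<\infty$. By Muckenhoupt's theorem \cite{Mu}, the weak and the strong type $(p,p)$ of $M$ on a weighted Lebesgue space are both equivalent to the $A_p$ condition. With two weights, the $A_p$ condition still describes the weak type, and Sawyer \cite{Saw} showed that the strong type can be tested on the functions $v^{1-p'}1_Q$. For Morrey spaces Tanaka obtained a necessary condition and several sufficient ones. We quote the case $p=q$ of his theorem. The Hausdorff content $H^\lm$ is recalled in Section \ref{sec2}, and $N(Q)$ is comparable to the block norm $\|v^{-1/p}1_Q\|_{H^{p',\lm}}$ that he uses.

\begin{proposition}[{\cite[Theorem 3.1]{Ta1}}]\label{prp1.1}
Let $1<p<\infty$. If
\begin{equation}\label{1.1}
\|Mf\|_{L^{p,\lm}(u)}\le C\|f\|_{L^{p,\lm}(v)}
\end{equation}
for all $f$, then
\begin{equation}\label{1.2}
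\sup_{Q\in\cQ}|Q|^{-1}\|1_Q\|_{L^{p,\lm}(u)}N(Q)<\infty.
\end{equation}
Conversely, \eqref{1.2} implies \eqref{1.1} if there is $c$ with the following property. For every cube $Q_0$ there is $b\in A_1$ with $\int b\,dH^\lm\le1$ such that $\sg_b=(bv)^{1-p'}$ satisfies
\begin{equation}\label{1.3}
\int_QM[\sg_b1_Q]^pu\le c^pl(Q_0)^\lm\sg_b(Q)<\infty\quad\text{for all cubes }Q\subset Q_0.
\end{equation}
The same is true if \eqref{1.3} is replaced, for a fixed $a>1$, by
\begin{equation}\label{1.4}
\frac{u(Q)}{|Q|}\Big(\fint_Q\sg_b^a\Big)^{(p-1)/a}\le c^pl(Q_0)^\lm\quad\text{for all cubes }Q\subset Q_0.
\end{equation}
\end{proposition}

The strong type was studied further in \cite{Ta2}, by sequential testing, and in \cite{NST1}, for fractional operators. For $u=v$, Duoandikoetxea and Rosenthal \cite{DR2} showed that \eqref{1.2} is necessary for the weak type, and that it is sufficient in the presence of a local $A_p$ condition. For local Morrey spaces and $p>1$ they proved, simplifying \cite{NST2}, that the analogue of \eqref{1.2} is equivalent to both the weak and the strong type. Lerner \cite{Le} extended this to cubes centred on a lacunary sequence. These conditions are compared on general function spaces in \cite{Ni}. We know of no earlier characterization of the weak type on the global spaces, even with one weight.

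Our main result, Theorem \ref{thm3.1}, is a necessary and sufficient condition, with equivalence of constants, for
$$
M_\al:L^{p,\lm}(v)\to L^{(q,r),\mu}(u)
$$
in the whole range $1<p<\infty$, $0<q<\infty$, $0<r\le\infty$. Tanaka's setting is the case $\al=0$, $\mu=\lm$, $r=q$. The test functions are truncations of $v^{1-p'}1_Q$ adapted to the Morrey norm. For $r=\infty$ there is a criterion which does not involve $M_\al$ and which also holds for $p=1$. The case $p=1$, $r<\infty$ is not settled here.

With one weight and $p>1$, the Lorentz exponent matters, in contrast with Lebesgue and local Morrey spaces (Theorem \ref{thm4.1}). The classes of weights for which $M$ maps $L^{p,\lm}(w)$ into $L^{(p,r),\lm}(w)$ increase strictly with $r\in[p,\infty]$. The class for $r=\infty$ is the union of the others. Moreover, the weak type $(p,p)$ guarantees the strong type $(s,s)$ precisely when $s\ge p+\lm/n$. In the appendix we rule out two simpler candidates for a characterization: Tanaka's conditions \eqref{1.3} and \eqref{1.4} are not necessary, and Sawyer's testing on single cubes does not control the norm.

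Constants $C,c>0$ may vary from line to line. They depend only on the dimension and the exponents unless we say otherwise, and $A\approx B$ means $cB\le A\le CB$.

\section{A dual estimate}\label{sec2}
This section provides a duality lemma for packing conditions (Lemma \ref{lem2.2}) and a decomposition by extremal functions (Lemma \ref{lem2.5}).

The Hausdorff content $H^\lm(E)$ is the infimum of $\sum_jl(Q_j)^\lm$ over countable coverings of $E$ by cubes, and $\int b\,dH^\lm=\int_0^\infty H^\lm(\{b>t\})\,dt$. We write $\cB_\lm$ for the set of all measurable $b\ge0$ with $\int b\,dH^\lm\le1$; no $A_1$ condition is imposed. Covering the level sets of $b$ gives, as in \cite{Ta1},
\begin{equation}\label{2.1}
\int|f|^pbv\le\|f\|_{L^{p,\lm}(v)}^p,\qquad b\in\cB_\lm.
\end{equation}

A \emph{grid} is one of the dyadic systems
$$
\cD=\{2^{-k}([0,1)^n+m+(-1)^k\tau):\ k\in\Z,\ m\in\Z^n\},\qquad\tau\in\{0,\tfrac13,\tfrac23\}^n,
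$$
and $\cD(Q)=\{P\in\cD:P\subset Q\}$. Every cube lies in a cube of comparable size from some grid (see \cite{HLP}). It is also covered by $2^n$ cubes of comparable size from any prescribed grid. Hence $M_\al$ is dominated by a multiple of the sum of its dyadic versions, and each of our norms is equivalent to its version over one grid. Given a grid, let
$$
\B=\Big\{f\ge0:\ \int_Pf^pv\le l(P)^\lm\text{ for all }P\in\cD\Big\}.
$$
This set is bounded in $L^{p,\lm}(v)$ and contains all non-negative functions of norm at most one.

\begin{definition}\label{def2.1}
A map $\Phi$ from the non-negative measurable functions to $[0,\infty]$ is \emph{submodular} if $\Phi(0)=0$, if $\Phi(g_j)\uparrow\Phi(g)$ whenever $g_j\uparrow g$, and if
$$
\Phi(g\vee h)+\Phi(g\wedge h)\le\Phi(g)+\Phi(h).
$$
Here $\vee$ and $\wedge$ denote maximum and minimum. When $\Phi(G)<\infty$ we put $\Delta(g|G)=\Phi(G\vee g)-\Phi(G)$.
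\end{definition}

If $G\le G'$, submodularity applied to $G'$ and $G\vee g$ gives the first of the following inequalities. The second follows from it by telescoping.
\begin{equation}\label{2.2}
\Delta(g|G')\le\Delta(g|G),\qquad
\Phi(g_1\vee\dots\vee g_k)\le\Phi(G)+\sum_{i=1}^k\Delta(g_i|G).
\end{equation}
Our examples have the form
\begin{equation}\label{2.3}
\Phi(g)=\int_0^\infty u(Q_0\cap\{g>t\})^\beta\,d\nu(t),\qquad0<\beta\le1,
\end{equation}
where $\nu$ is a measure. They are submodular because $u(A\cup B)+u(A\cap B)=u(A)+u(B)$ and $x^\beta$ is concave.

The selection in the next proof is modelled on greedy and one-pass algorithms for submodular maximization \cite{FNW,CK}.

\begin{lemma}\label{lem2.2}
Let $\Phi$ be submodular and $Q_0\in\cD$. To each $i$ in a countable set $I$ attach a cube $Q_i\in\cD(Q_0)$, a number $0\le e_i\le l(Q_i)^\lm$ and a function $g_i\ge0$. Call a finite set $J\subset I$ \emph{packed} if
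$$
\sum_{i\in J:\,Q_i\subset P}e_i\le2l(P)^\lm\quad\text{for all }P\in\cD.
$$
Suppose that $0<W<\infty$ and $\Phi(\max_{i\in J}g_i)\le W$ for every packed $J$. Then there are $b\in\cB_\lm$ and a function $G$, the supremum of some of the $g_i$, such that
$$
\Phi(G)\le12W,\qquad\Delta(g_i|G)\le24W\,e_i\inf_{Q_i}b\quad(i\in I).
$$
\end{lemma}

\begin{proof}
Write $e(J)=\sum_{i\in J}e_i$. Say that $P\in\cD(Q_0)$ is \emph{full} for $J$ if $\sum_{i\in J:\,Q_i\subset P}e_i\ge l(P)^\lm$, and that $J$ \emph{blocks} $i$ if $Q_i$ lies in a cube which is full for $J$. If $J$ is packed and does not block $i$, then $J\cup\{i\}$ is packed, because $e_i\le l(Q_i)^\lm$.

Number the indices $1,2,\dots$. Start with $G_0=0$ and empty sets $J_k$, $k\in\Z$. At step $i$ put $\gamma_i=\Delta(g_i|G_{i-1})$, so that $\gamma_i\le\Phi(g_i)\le W$, and proceed as follows.
\begin{itemize}
\item If $\gamma_i=0$, discard $i$.
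\item If $\gamma_i>0$ and $e_i=0$, keep $i$.
\item Otherwise take $k$ with $2^ke_i<\gamma_i\le2^{k+1}e_i$. Discard $i$ if the current $J_k$ blocks it. If it does not, keep $i$ and add it to $J_k$.
\end{itemize}
Set $G_i=G_{i-1}\vee g_i$ if $i$ is kept, and $G_i=G_{i-1}$ if not. For $G=\sup_iG_i$ we have $\Phi(G)=\Gamma$, where $\Gamma$ is the sum of the $\gamma_i$ over the kept indices.

We claim that $\Gamma\le12W$. Stop the process after finitely many steps; each $J_k$ is then packed. Go through $\bigcup_kJ_k$ in order of decreasing $k$, and select every index which is not blocked by those already selected. Select also the kept indices with $e_i=0$. The selected set $J$ is packed. Let $J^k=J\cap\bigcup_{j\ge k}J_j$. For every unselected $i\in J_k$, the cube $Q_i$ lies in a maximal cube $P$ which is full for $J^k$. Since $J_k$ is packed,
$$
e(J_k)\le e(J^k)+\sum_P2l(P)^\lm\le3e(J^k).
$$
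Therefore
$$
\sum_k\sum_{i\in J_k}\gamma_i\le3\sum_k2^{k+1}e(J^k)=12\sum_j2^je(J\cap J_j)\le12\sum_j\sum_{i\in J\cap J_j}\gamma_i.
$$
For $i\in J$, \eqref{2.2} gives $\gamma_i\le\Delta(g_i|\max_{j\in J,\,j<i}g_j)$. Hence $\sum_{i\in J}\gamma_i\le\Phi(\max_Jg_i)\le W$, and the claim follows.

Now let $S_k$ be the union of the cubes which are full for the final set $J_k$. The maximal ones show that $H^\lm(S_k)\le e(J_k)$. So $b_0=\sup_k2^{k+1}1_{S_k}$ satisfies
$$
\int b_0\,dH^\lm\le\sum_k2^{k+1}e(J_k)\le2\Gamma\le24W.
$$
If $i$ was kept, then $\Delta(g_i|G)=0$. If it was discarded, then $\Delta(g_i|G)\le\gamma_i\le e_i\inf_{Q_i}b_0$. Take $b=b_0/(24W)$.
\end{proof}

In the rest of this section we assume that $1<p<\infty$ and that $N(Q)<\infty$ for all cubes. Put $\sg=v^{1-p'}$; it need not be locally integrable. Note that $f^pv=h^p\sg$ when $f=h\sg$.

\begin{definition}\label{def2.3}
For $Q\in\cD$ and $s>0$ let
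$$
m_s(Q)=\sup\Big\{\int_Qf^pv:\ f\in\B,\ f\le s\sg\Big\}.
$$
Call $Q$ \emph{$s$-saturated} if $m_s(Q)=l(Q)^\lm$. Let $U_s(Q)$ be what remains of $Q$ when all $s$-saturated cubes of $\cD(Q)$ are removed; this set decreases with $s$. The \emph{test functions} are
$$
\sg_{Q,s}=\min(s,h_Q)\,\sg1_Q,\qquad h_Q(x)=\sup\{t>0:x\in U_t(Q)\},\quad\sup\emptyset=0.
$$
\end{definition}

If no cube of $\cD(Q)$ is $s$-saturated, then $\sg_{Q,s}$ is Sawyer's function $s\sg1_Q$. The construction is a continuous form of Fujishige's lexicographically optimal base \cite{Fu}.

\begin{lemma}\label{lem2.4}
Let $Q\in\cD$ and $s>0$.
\begin{enumerate}
\item[{\rm(i)}] If $R\in\cD(Q)$, then $\sg_{Q,s}\le\sg_{R,s}$ on $R$. Equality holds if no $P\in\cD$ with $R\subset P\subset Q$ is $s$-saturated.
\item[{\rm(ii)}] $\sg_{Q,s}\in\B$ and $\int\sg_{Q,s}^pv=m_s(Q)\le s^{p-1}\int\sg_{Q,s}$.
\item[{\rm(iii)}] If $f\in\B$ and $\int_Qf^pv\le m_s(Q)$, then $\int_Qf\le\int\sg_{Q,s}$.
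\item[{\rm(iv)}] If $f=h\sg\in\B$, then $\int_Qf\le\lim_{t\to\infty}\int\sg_{Q,t}$ and
$$
\int_Qf\le2\int\sg_{Q,s}+\int_{U_s(Q)\cap\{h>s\}}f.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $U_t(Q)\cap R\subset U_t(R)$. Under the additional hypothesis of (i) these sets are equal for $t\le s$. This proves (i).

Gluing functions on the children $Q'$ of $Q$ and multiplying by a constant at most one, we see that
\begin{equation}\label{2.4}
m_s(Q)=\min\Big(l(Q)^\lm,\ \sum_{Q'}m_s(Q')\Big).
\end{equation}
Write $U_s=U_s(Q)$, and let $\Sigma_s$ be the sum of $l(P)^\lm$ over the maximal $s$-saturated cubes $P\in\cD(Q)$. By the definition of $m_t$,
\begin{equation}\label{2.5}
m_t(Q)\le t^p\sg(U_s)+\Sigma_s\qquad(t>0).
\end{equation}
Equality holds for $t=s$. To see this, iterate \eqref{2.4} down to the $j$th generation, stopping at saturated cubes. Then $m_s(Q)$ is the sum of $l(P)^\lm$ over the saturated cubes reached, plus the sum of $m_s(R)$ over the remaining cubes $R$, which cover $U_s$. For fixed $K$ and large $j$ we have $s\sg1_{R\cap\{\sg\le K\}}\in\B$, since $\lm<n$. So the second sum is at least $s^p\sg(U_s\cap\{\sg\le K\})$. Let $j\to\infty$ and then $K\to\infty$.

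It follows that $m_t(Q)\le m_s(Q)+(t^p-s^p)\sg(U_s)$ for all $s,t$. Thus $m_s(Q)$ is a concave function of $s^p$ whose derivative is $\sg(U_s)$ a.e. Also $f\le s\sg$ implies $f^pv\le s^{p-1}f$, so $m_s(Q)\le Cs^{p-1}N(Q)\to0$ as $s\to0$. Consequently
$$
m_s(Q)=\int_0^spt^{p-1}\sg(U_t)\,dt=\int_Q\min(s,h_Q)^p\sg=\int\sg_{Q,s}^pv.
$$
By (i), $\int_P\sg_{Q,s}^pv\le m_s(P)\le l(P)^\lm$ for $P\in\cD(Q)$, so $\sg_{Q,s}\in\B$. The last inequality in (ii) holds because $\sg_{Q,s}\le s\sg$.

For (iii) write $f=h\sg$. The hypothesis and the definition of $m_t$ give
$$
\int_Q\min(h,t)^p\sg\le m_{\min(s,t)}(Q)=\int_Q\min(s,h_Q,t)^p\sg.
$$
Integrate against $t^{-p}\,dt$ and use $\int_0^\infty\min(y,t)^pt^{-p}\,dt=p'y$.

Finally, (iii) applies to $\min(h,s)\sg$ and gives $\int_Q\min(h,s)\sg\le\int\sg_{Q,s}$. Letting $s\to\infty$ yields the first part of (iv). The second part follows from this bound and
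$$
\int_{(Q\setminus U_s)\cap\{h>s\}}f\le s^{1-p}\int_{Q\setminus U_s}f^pv\le s^{1-p}\Sigma_s\le s^{1-p}m_s(Q)\le\int\sg_{Q,s}.\qedhere
$$
\end{proof}

The next lemma takes the place of the principal cubes used in \cite{Ta1}.

\begin{lemma}\label{lem2.5}
Let $f\in\B$, and let $\cR\subset\cD$ be a finite family of cubes $R$ with $\int_Rf>0$. There are $\cF\subset\cR$ and numbers $s(Q)\in2^\Z$, $Q\in\cF$, such that:
\begin{enumerate}
\item[{\rm(i)}] every $R\in\cR$ lies in some $Q\in\cF$ with $\int_Rf\le6\int_R\sg_{Q,s(Q)}$;
\item[{\rm(ii)}] for every measurable $b\ge0$,
$$
\sum_{Q\in\cF}m_{s(Q)}(Q)\inf_Qb\le\frac1{1-2^{1-p}}\int f^pbv.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=h\sg$. For $R\in\cR$ let $s=s(R)$ be the largest element of $2^\Z$ with $\int_Rf>3\int\sg_{R,s}$. It exists by Lemma \ref{lem2.4}(iv) and because $\int\sg_{R,s}\to0$ as $s\to0$, by dominated convergence. Since $\sg_{R,2s}\le2\sg_{R,s}$, we have $\int_Rf\le6\int\sg_{R,s}$. By Lemma \ref{lem2.4}(ii) and (iv),
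\begin{equation}\label{2.6}
m_s(R)<s^{p-1}\int_{U_s(R)\cap\{h>s\}}f.
\end{equation}
In particular $R$ is not $s$-saturated.

Write $R\preceq Q$ if $R\subset Q$, $s(R)=s(Q)$, and no $P\in\cD$ with $R\subset P\subset Q$ is $s(R)$-saturated. This is a partial order on $\cR$. Let $\cF$ be the set of its maximal elements. Then (i) follows from Lemma \ref{lem2.4}(i).

Two distinct cubes of $\cF$ with the same value $s$ are either disjoint, or nested with an $s$-saturated cube between them. In both cases their sets $U_s$ are disjoint. By \eqref{2.6} the left side of (ii) is therefore at most
$$
\sum_{s\in2^\Z}s^{p-1}\int_{\{h>s\}}fb\le\frac1{1-2^{1-p}}\int h^{p-1}fb,
$$
and $h^{p-1}f=f^pv$.
\end{proof}

\section{Two-weight norm inequalities}\label{sec3}
Put $\kappa=\min(q,r)$. To a cube $Q_0$ we attach a family $\fF(Q_0)$ of functionals of the form \eqref{2.3}. If $r\le q$, it has the single member
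$$
\Phi(g)=l(Q_0)^{-\mu r/q}\|g1_{Q_0}\|_{L^{q,r}(u)}^r.
$$
If $q<r\le\infty$, it consists of the functionals
$$
\Phi(g)=l(Q_0)^{-\mu}\sum_{k\in\Z}a_k2^{kq}u(Q_0\cap\{g>2^k\}),\qquad a_k\ge0,\quad\|\{a_k\}\|_{\ell^{(r/q)'}}\le1.
$$
In both cases
\begin{equation}\label{3.1}
\sup_{\Phi\in\fF(Q_0)}\Phi(g)\approx\big(l(Q_0)^{-\mu/q}\|g1_{Q_0}\|_{L^{q,r}(u)}\big)^\kappa.
\end{equation}
For $1\le p<\infty$, $Q\in\cD$ and $t>0$ we also define
$$
\Lambda_t(Q)=\inf\Big\{\int_Qf^pv:\ f\in\B,\ l(Q)^{\al-n}\int_Qf>t\Big\},\qquad\inf\emptyset=\infty.
$$

\begin{theorem}\label{thm3.1}
Let $1\le p<\infty$, $0<q<\infty$, $0<r\le\infty$, $0\le\al<n$, $0<\lm,\mu<n$, and let $u,v$ be weights. We compare the following statements, in which $c_1,\dots,c_4$ are finite constants.
\begin{enumerate}
\item[{\rm(a)}] $\|M_\al f\|_{L^{(q,r),\mu}(u)}\le c_1\|f\|_{L^{p,\lm}(v)}$ for all $f$.
\item[{\rm(b)}] $l(Q)^{\al-n}\|1_Q\|_{L^{q,\mu}(u)}N(Q)\le c_2$ for all $Q\in\cQ$.
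\item[{\rm(c)}] For every grid $\cD$, every $Q_0\in\cD$ and every $\Phi\in\fF(Q_0)$ there are $b\in\cB_\lm$ and $G\ge0$ such that $\Phi(G)\le c_3^\kappa$ and
$$
\Phi(G\vee1_QM_\al\sg_{Q,s})-\Phi(G)\le c_3^\kappa\,m_s(Q)\inf_Qb
$$
for all $Q\in\cD(Q_0)$ and $s\in2^\Z$.
\item[{\rm(d)}] For every grid $\cD$, every $Q_0\in\cD$ and every $t>0$ there are $b\in\cB_\lm$ and a measurable set $E\subset Q_0$ such that $t^qu(E)\le c_4^ql(Q_0)^\mu$ and
$$
t^qu(Q\setminus E)\le c_4^ql(Q_0)^\mu\Lambda_t(Q)\inf_Qb
$$
for all $Q\in\cD(Q_0)$ with $\Lambda_t(Q)<\infty$.
\end{enumerate}
For the best constants the following hold.
\begin{enumerate}
\item[{\rm(I)}] {\rm(a)} implies {\rm(b)}, and $c_2\le c_1$.
\item[{\rm(II)}] If $p>1$, then {\rm(a)} holds if and only if {\rm(b)} and {\rm(c)} hold, and $c_1\approx c_2+c_3$.
\item[{\rm(III)}] If $r=\infty$, then {\rm(a)} holds if and only if {\rm(b)} and {\rm(d)} hold, and $c_1\approx c_2+c_4$.
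\end{enumerate}
\end{theorem}

Every cube lies in a cube of positive $u$-measure. Hence (b) gives $N(Q)<\infty$ for all $Q$, and the test functions in (c) are defined. For $r=q$, condition (c) asks that $\int_{Q_0}G^qu\le c_3^ql(Q_0)^\mu$ and
$$
\int_Q\big((M_\al\sg_{Q,s})^q-G^q\big)_+u\le c_3^ql(Q_0)^\mu\Big(\inf_Qb\Big)\int\sg_{Q,s}^pv.
$$
Condition (d) is of Muckenhoupt type. Indeed, let $p>1$ and $\al=0$. Without the constraint $f\in\B$, the quotient $t^pu(Q)/\Lambda_t(Q)$ would be the $A_p$ ratio $u(Q)\sg(Q)^{p-1}|Q|^{-p}$. The exceptional set $E$ is in the spirit of Nikishin's theorem; see \cite{Ve} for factorization methods for maximal operators on Lebesgue spaces.

We begin with a reduction. For $f\ge0$ and $Q_0\in\cD$ put
$$
M_\al^{Q_0}f=\sup_{R\in\cD(Q_0)}1_R\,l(R)^{\al-n}\int_Rf.
$$
If (b) holds, $\|f\|_{L^{p,\lm}(v)}\le1$ and $R\supset Q_0$, then
$$
\Big(l(R)^{\al-n}\int_Rf\Big)\Big(\frac{u(Q_0)}{l(Q_0)^\mu}\Big)^{1/q}\le l(R)^{\al-n}N(R)\|1_R\|_{L^{q,\mu}(u)}\le c_2.
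$$
So, under (b), statement (a) holds with $c_1\le C(c_2+A)$ as soon as
\begin{equation}\label{3.2}
\|M_\al^{Q_0}f\|_{L^{q,r}(u)}\le A\,l(Q_0)^{\mu/q}
\end{equation}
for all grids, all $Q_0\in\cD$ and all $f\ge0$ with $\|f\|_{L^{p,\lm}(v)}\le1$.

\subsection{Proof of Theorem \ref{thm3.1} (I)}
On $Q$ we have $M_\al f\ge l(Q)^{\al-n}\int_Q|f|$, and $\|1_Q\|_{L^{(q,r),\mu}(u)}=\|1_Q\|_{L^{q,\mu}(u)}$. Take the supremum over the unit ball of $L^{p,\lm}(v)$.

\subsection{Proof of Theorem \ref{thm3.1} (II)}
Assume (a), and fix $Q_0\in\cD$ and $\Phi\in\fF(Q_0)$. We apply Lemma \ref{lem2.2} to the indices $i=(Q,s)\in\cD(Q_0)\times2^\Z$, with
$$
Q_i=Q,\qquad e_i=m_s(Q),\qquad g_i=1_QM_\al\sg_{Q,s}.
$$
Let $J$ be packed, let $F=\max_{(Q,s)\in J}\sg_{Q,s}$, and let $S$ be the largest $s$ occurring in $J$. Fix $P\in\cD$. By Lemma \ref{lem2.4}(i), the test functions with $Q\supset P$ are at most $\sg_{P,S}$ on $P$. Hence
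$$
\int_PF^pv\le\int\sg_{P,S}^pv+\sum_{(Q,s)\in J:\,Q\subset P}m_s(Q)\le3l(P)^\lm.
$$
Thus $\|F\|_{L^{p,\lm}(v)}\le C$. By (a) and \eqref{3.1},
$$
\Phi\big(\max_Jg_i\big)\le\Phi(M_\al F)\le Cc_1^\kappa.
$$
Lemma \ref{lem2.2} now gives (c) with $c_3\le Cc_1$.

Conversely, assume (b) and (c). Let $f$ and $Q_0$ be as in \eqref{3.2}. Fix $\Phi\in\fF(Q_0)$ and take $b,G$ from (c). Apply Lemma \ref{lem2.5} to a finite family $\cR\subset\cD(Q_0)$ of cubes with $\int_Rf>0$. Part (i) of that lemma gives
$$
g_\cR:=\frac16\max_{R\in\cR}1_R\,l(R)^{\al-n}\int_Rf\le\max_{Q\in\cF}1_QM_\al\sg_{Q,s(Q)}.
$$
By \eqref{2.2}, (c), Lemma \ref{lem2.5}(ii) and \eqref{2.1},
$$
\Phi(g_\cR)\le c_3^\kappa+c_3^\kappa\sum_{Q\in\cF}m_{s(Q)}(Q)\inf_Qb\le c_3^\kappa\Big(1+C\int f^pbv\Big)\le Cc_3^\kappa.
$$
Letting $\cR$ increase, we obtain $\Phi(M_\al^{Q_0}f/6)\le Cc_3^\kappa$. By \eqref{3.1} this is \eqref{3.2} with $A=Cc_3$.

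\subsection{Proof of Theorem \ref{thm3.1} (III)}
Assume (a) with $r=\infty$, and fix $Q_0\in\cD$ and $t>0$. The indices are now the cubes $Q\in\cD(Q_0)$ with $\Lambda_t(Q)<\infty$. Put
$$
e_Q=\Lambda_t(Q)\le l(Q)^\lm,\qquad g_Q=1_Q,\qquad\Phi(g)=l(Q_0)^{-\mu}t^qu(Q_0\cap\{g>1/2\}).
$$
Let $J$ be packed, and choose $\eps>0$ with $\eps\,\#J\le\min_{Q\in J}l(Q)^\lm$. For each maximal cube $Q$ of $J$ choose $f_Q\in\B$, supported in $Q$, with
$$
l(Q)^{\al-n}\int f_Q>t,\qquad\int f_Q^pv\le\Lambda_t(Q)+\eps.
$$
Let $f=\sum f_Q$. A cube $P\in\cD$ either lies in one of these maximal cubes, or contains all those that it meets. In both cases $\int_Pf^pv\le3l(P)^\lm$. Since $M_\al f>t$ on $\bigcup_{Q\in J}Q$, (a) gives $\Phi(\max_Jg_Q)\le Cc_1^q$. The function $G$ furnished by Lemma \ref{lem2.2} is the indicator of a set $E\subset Q_0$, and the conclusion of the lemma is (d) with $c_4\le Cc_1$.

Conversely, assume (b) and (d). Let $f$ and $Q_0$ be as in \eqref{3.2}, and let $t>0$. The set $\{M_\al^{Q_0}f>t\}$ is the union of the maximal cubes $Q_j\in\cD(Q_0)$ with $l(Q_j)^{\al-n}\int_{Q_j}f>t$. For these cubes $\Lambda_t(Q_j)\le\int_{Q_j}f^pv$. By (d) and \eqref{2.1},
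$$
t^qu\Big(\bigcup_jQ_j\Big)\le t^qu(E)+c_4^ql(Q_0)^\mu\sum_j\int_{Q_j}f^pbv\le2c_4^ql(Q_0)^\mu.
$$
This is \eqref{3.2} with $A=2^{1/q}c_4$, and the theorem is proved. \qed

\section{One-weight norm inequalities}\label{sec4}
For $1<p<\infty$ and $p\le r\le\infty$, let $\cW_{p,r}$ be the class of weights $w$ for which $M$ maps $L^{p,\lm}(w)$ boundedly into $L^{(p,r),\lm}(w)$. These classes increase with $r$, from the strong type at $r=p$ to the weak type at $r=\infty$. Each of them is described by Theorem \ref{thm3.1}. In this section constants may also depend on $w$.

\begin{theorem}\label{thm4.1}
Let $1<p<\infty$ and $0<\lm<n$.
\begin{enumerate}
\item[{\rm(I)}] $\cW_{p,\infty}=\bigcup_{p\le r<\infty}\cW_{p,r}$.
\item[{\rm(II)}] $\cW_{p,r_1}\subsetneq\cW_{p,r_2}$ whenever $p\le r_1<r_2\le\infty$. In particular, the weak type $(p,p)$ does not imply the strong type $(p,p)$.
\item[{\rm(III)}] For $p\le s<\infty$, the inclusion $\cW_{p,\infty}\subset\cW_{s,s}$ holds if and only if $s\ge p+\lm/n$.
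\end{enumerate}
\end{theorem}

The ``if'' part of (III) is essentially contained in \cite{DR1,DR2}. Since the weak type implies \eqref{1.2}, part (II) shows in passing that \eqref{1.2} does not imply \eqref{1.1} when $u=v$, which is the question raised in \cite{Le}.

The examples are weights with many power singularities. Put $d_i=1/N_i$ and $\rho_i=d_i^{n/\lm}$, where the integers $N_i$ grow so fast that
$$
6\rho_i\le d_i,\qquad d_{i+1}\le\rho_i,\qquad\sum_i\rho_i^{n-\lm}\le\tfrac1213^{-n}.
$$
Define $Z_i$ inductively as the set of points of $d_i\Z^n\cap[0,1)^n$ at distance at least $6\rho_j$ from $Z_j$ for every $j<i$. Of the $d_i^{-n}=\rho_i^{-\lm}$ lattice points, at most $\sum_{j<i}\rho_j^{-\lm}(13\rho_j/d_i)^n\le d_i^{-n}/2$ are omitted. Also $\#(Z_i\cap Q)\le(1+l(Q)/d_i)^n$. Hence
\begin{equation}\label{4.1}
\rho_i^\lm\,\#Z_i\ge\tfrac12,\qquad\rho_i^\lm\,\#(Z_i\cap Q)\le Cl(Q)^\lm\quad\text{if }l(Q)\ge\rho_i.
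\end{equation}
For $z\in Z_i$ write $\rho_z=\rho_i$ and $B_z=\{|x-z|<\rho_z\}$. The cubes $3B_z$ are pairwise disjoint. A cube $Q$ meets at most $2^n$ of those with $\rho_z>l(Q)$, since each of them contains a vertex of $Q$. For $\gamma>0$ set
$$
w_\gamma(x)=(|x-z|/\rho_z)^\gamma\ \text{ on }B_z,\qquad w_\gamma=1\ \text{ off }\textstyle\bigcup_zB_z.
$$

\begin{proposition}\label{prp4.2}
Let $1<p<\infty$, $0<\theta<1$ and $\gamma=(p-1)n+\theta\lm$. Then $w_\gamma\in\cW_{p,r}$ if and only if $r\ge p/(1-\theta)$.
\end{proposition}

For comparison, $|x|^\gamma\in\cW_{p,p}$ for all these $\gamma$ by \cite[Proposition 4.2]{Ta1}.

\subsection{Proof of Theorem \ref{thm4.1} (I)}
Write $\|\cdot\|$ for the norm of $L^{p,\lm}(w)$, and assume that
\begin{equation}\label{4.2}
t\|1_{\{Mf>t\}}\|\le A\|f\|\quad\text{for all $f$ and all }t>0.
\end{equation}
Fix a grid. Let $M^d$ be its dyadic maximal operator, and let $M^{Q_0}=M_0^{Q_0}$.

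\smallskip
\noindent{\bf Step 1.} There is $0<\eps\le1$ such that, if $g\ge0$ and $g>T$ wherever $g\ne0$, then
\begin{equation}\label{4.3}
\psi(t):=t\|1_{\{M^dg>t\}}\|\le2A(t/T)^\eps\|g\|\qquad(t>0).
\end{equation}
This is a weak type counterpart of the self-improvement in \cite{LO}.

By monotone convergence we may take $g$ bounded with bounded support. The set $\Omega_t=\{M^dg>t\}$ is a union of maximal dyadic cubes $Q$, for which $t<\fint_Qg\le2^nt$. Let $L$ be a positive integer, put $t_i=2^it$, and suppose that $t_L\le T$. For $1\le i\le L$ the function $g$ vanishes a.e.\ off $\Omega_{t_i}$. So each maximal cube $Q$ of $\Omega_t$ satisfies
$$
t|Q|<\int_{Q\cap\Omega_{t_i}}g\le2^nt_i|Q\cap\Omega_{t_i}|.
$$
The function $F=\max_{1\le i\le L}t_i1_{\Omega_{t_i}}$ is at least $\frac12\sum_it_i1_{\Omega_{t_i}}$. Hence $MF>2^{-n-1}Lt$ on $\Omega_t$. Also $\|F\|^p\le\sum_i\psi(t_i)^p$. Applying \eqref{4.2} to $F$, we get
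$$
\psi(t)\le2^{n+1}AL^{-1/p'}\max_{1\le i\le L}\psi(2^it).
$$
Fix $L$ so that the factor in front is at most $1/2$. For $t\le T$, iterate this $\lfloor L^{-1}\log_2(T/t)\rfloor$ times and then use $\psi\le A\|g\|$. This gives \eqref{4.3} with $\eps=1/L$. For $t>T$ it follows from \eqref{4.2}.

\smallskip
\noindent{\bf Step 2.} Let $f\ge0$ be supported in $Q_0\in\cD$, with $\|f\|\le1$ and $\int f^pw=m\,l(Q_0)^\lm$. Then
\begin{equation}\label{4.4}
t^pw(\{M^{Q_0}f>t\})\le Cm^{\eps/3}l(Q_0)^\lm\qquad(t>0).
\end{equation}

We may assume $m>0$. Put $\delta=m^{1/3}\le1$ and $\omega(Q)=l(Q)^{-\lm}\int_Qf^pw$. Let $\{R\}$ be the maximal cubes of $\cD(Q_0)$ with $\omega>\delta$, and let $\{P\}$ be the maximal ones with $\omega>\delta^2$. Put $E=\bigcup R$. Since $\sum l(P)^\lm\le\delta\,l(Q_0)^\lm$, \eqref{4.2} gives
$$
t^pw\Big(\{Mf>t\}\cap\bigcup P\Big)\le A^p\delta\,l(Q_0)^\lm.
$$
The function $f_1=f1_{Q_0\setminus E}$ satisfies $\|f_1\|^p\le C\delta$. Hence
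$$
t^pw(Q_0\cap\{Mf_1>t/2\})\le C\delta\,l(Q_0)^\lm.
$$
Any other point of $\{M^{Q_0}f>t\}$ lies in a cube $Q\in\cD(Q_0)$ which is contained in no $P$ and has $\fint_Qf1_E>t/2$. Such a cube is contained in no $R$, and
$$
\frac{|Q\cap E|}{|Q|}\le\sum_{R\subset Q}\frac{l(R)^\lm}{l(Q)^\lm}\le\frac{\omega(Q)}\delta\le\delta.
$$
Consequently $g=f1_{\{f>t/(4\delta)\}}$ satisfies $\fint_Qg>t/4$. By \eqref{4.3},
$$
t^pw(Q_0\cap\{M^dg>t/4\})\le C\delta^{\eps p}l(Q_0)^\lm.
$$
Adding the three estimates proves \eqref{4.4}.

\smallskip
\noindent{\bf Step 3.} Let $f\ge0$, $\|f\|\le1$ and $Q_0\in\cD$. Put
$$
f_j=f1_{Q_0\cap\{2^j<f\le2^{j+1}\}},\qquad m_j=l(Q_0)^{-\lm}\int f_j^pw,
$$
so that $\sum_jm_j\le1$. We have
$$
\{M^{Q_0}f>2^{k+1}\}\subset\bigcup_{i\ge0}\{M^{Q_0}f_{k+i}>2^{k-1}(i+1)^{-2}\}.
$$
Estimate each set on the right by the geometric mean of the bounds from \eqref{4.3} and \eqref{4.4}. This gives
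$$
l(Q_0)^{-\lm}2^{kp}w(\{M^{Q_0}f>2^{k+1}\})\le C\sum_{i\ge0}(i+1)^{2p}2^{-i\eps/2}m_{k+i}^{\eps/6}.
$$
As a sequence in $k$, the right side has bounded norm in $\ell^{6/\eps}$. This is \eqref{3.2} with $q=p$, $\mu=\lm$ and $r=6p/\eps$. Condition (b) holds by Theorem \ref{thm3.1}(I), so $w\in\cW_{p,r}$. \qed

\subsection{Proof of Proposition \ref{prp4.2}}
Write $w=w_\gamma$, and note that $w\le1$.

\smallskip
\noindent{\bf Necessity.} Fix an integer $K\ge1$. For $z\in Z_1\cup\dots\cup Z_K$ put $\tau_z=K^{-1/\lm}\rho_z$. Define $f\ge0$ by $f^pw=\tau_z^{\lm-n}$ on the cubes $\{|x-z|<\tau_z\}$, and $f=0$ elsewhere.

Consider $\int_Qf^pw$ for a cube $Q$. By \eqref{4.1}, each family $Z_i$ with $\rho_i\le l(Q)$ contributes at most $Cl(Q)^\lm/K$. At most $2^n$ other points $z$ contribute, each at most $Cl(Q)^\lm$. Thus $\|f\|_{L^{p,\lm}(w)}\le C$, uniformly in $K$.

For $z\in Z_i$, $i\le K$, we have
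$$
\fint_{B_z}f\ge c\rho_i^{-n}\tau_z^{n+(\lm-n)/p}(\rho_i/\tau_z)^{\gamma/p}=cK^{-(1-\theta)/p}\rho_i^{(\lm-n)/p}=:t_i.
$$
So $Mf\ge t_i$ on $\bigcup_{z\in Z_i}B_z\subset[-1,2]^n$, and this set has $w$-measure at least $c\rho_i^{n-\lm}$. The numbers $t_i$ increase at least geometrically. Hence, for $r<\infty$,
$$
\|Mf\|_{L^{(p,r),\lm}(w)}^r\ge c\sum_{i=1}^K\big(t_i^p\rho_i^{n-\lm}\big)^{r/p}\ge cK^{1-(1-\theta)r/p}.
$$
This is unbounded in $K$ if $r<p/(1-\theta)$.

\smallskip
\noindent{\bf Sufficiency.} It is enough to treat $r=p/(1-\theta)$. Let $f\ge0$ with $\|f\|_{L^{p,\lm}(w)}\le1$, and put $m_z=\int_{B_z}f^pw\le C\rho_z^\lm$. By H\"older's inequality, the integral of $f$ over $B_z\cap\{\tau/2<|x-z|\le\tau\}$ is at most $C\rho_z^{\gamma/p}\tau^{-\theta\lm/p}\min(m_z,\tau^\lm)^{1/p}$. Summing over dyadic shells, we find that
\begin{equation}\label{4.5}
\int_{B_z\cap\{|x-z|\le\tau\}}f\le C\rho_z^{\gamma/p}\min(m_z,\tau^\lm)^{(1-\theta)/p}\qquad(\tau>0).
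\end{equation}
Define $a_z\ge0$ by $a_z^p\rho_z^n=m_z^{1-\theta}\rho_z^{\theta\lm}$. Then \eqref{4.5} gives $\fint_{B_z}f\le Ca_z$. Put $F=\sum_za_z1_{B_z}$ and
$$
H(x)=\sum_z1_{3B_z}(x)\,|x-z|^{-n}\rho_z^{\gamma/p}\min(m_z,|x-z|^\lm)^{(1-\theta)/p}.
$$
We claim that, almost everywhere,
\begin{equation}\label{4.6}
Mf\le C\big(w^{-1/p}M[fw^{1/p}]+MF+H\big).
\end{equation}
Let $x\in Q$. Off the cubes $B_z$ we have $f=fw^{1/p}$, so that part of $\fint_Qf$ is bounded by the first term. The cubes $B_z$ which meet $Q$ and have $\rho_z\le l(Q)$ lie in $5Q$, so their part is bounded by $CMF(x)$. If $B_z$ meets $Q$ and $\rho_z>l(Q)$, then $x\in3B_z$, so there is at most one such $z$. When $l(Q)\le|x-z|/2$, we have $w\ge2^{-\gamma}w(x)$ on $Q\cap B_z$, and the first term applies. When $l(Q)>|x-z|/2$, \eqref{4.5} with $\tau=3l(Q)$ gives the bound $CH(x)$. This proves \eqref{4.6}.

The first term of \eqref{4.6} has bounded norm in $L^{p,\lm}(w)$, because $M$ is bounded on the unweighted space $L^{p,\lm}$ \cite{CF}. It is also bounded on the unweighted space $L^{(p,r),\lm}$. Indeed, on a cube $Q_0$ the function $M[g1_{3Q_0}]$ is controlled by the boundedness of $M$ on $L^{p,r}$, and for $Q\supset Q_0$ we have
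$$
\fint_Q|g|\le C|Q|^{-1/p}\|g1_Q\|_{L^{p,r}}\le Cl(Q_0)^{(\lm-n)/p}\|g\|_{L^{(p,r),\lm}}.
$$
Since $w\le1$, it remains to show that, for each cube $Q_0$,
\begin{equation}\label{4.7}
\|F1_{Q_0}\|_{L^{p,r}}+\|H1_{Q_0}\|_{L^{p,r}(w)}\le Cl(Q_0)^{\lm/p}.
\end{equation}

At most $2^n$ cubes $3B_z$ with $\rho_z>l(Q_0)$ meet $Q_0$. On each of them $F^p\le C\rho_z^{\lm-n}\le Cl(Q_0)^{\lm-n}$ and $H^pw\le|x-z|^{\lm-n}$. So their contribution satisfies \eqref{4.7}, even with $r=p$.

Let $Z'$ be the set of all other $z$ for which $3B_z$ meets $Q_0$. The corresponding cubes $B_z$ lie in $9Q_0$. Put $Z^k=\{z\in Z':2^k<a_z\le2^{k+1}\}$ and
$$
y_k=l(Q_0)^{-\lm}2^{kp}\sum_{z\in Z^k}\rho_z^n,\qquad\nu_k=l(Q_0)^{-\lm}\sum_{z\in Z^k}m_z.
$$
Then $\sum_k\nu_k\le C$. Fix $k$ and $\xi>0$, and put $x_i=2^{kp}\rho_i^{n-\lm}$. By \eqref{4.1}, the family $Z_i$ contributes at most $Cx_i$ to $y_k$. The $x_i$ decrease at least geometrically, so the families with $x_i\le\xi$ contribute at most $C\xi$ in total. On the other hand, for $z\in Z^k\cap Z_i$ the inequality $a_z>2^k$ gives $x_i<(m_z/\rho_i^\lm)^{1-\theta}$, and hence
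$$
2^{kp}\rho_z^n=x_i\rho_i^\lm\le x_i^{-\theta/(1-\theta)}m_z.
$$
Thus $y_k\le C\xi+\xi^{-\theta/(1-\theta)}\nu_k$. Optimizing in $\xi$ gives $y_k\le C\nu_k^{1-\theta}$, so $\|\{y_k\}\|_{\ell^{r/p}}\le C$.

On $3B_z$ we have $H\le a_z(\rho_z/|x-z|)^n$. Therefore both $|3B_z\cap\{F>2^k\}|$ and $w(3B_z\cap\{H>2^k\})$ are at most
$$
C\rho_z^n\min\big(1,(2^{-k}a_z)^{1+\gamma/n}\big).
$$
Since $1+\gamma/n=p+\theta\lm/n>p$, the sum of these quantities over $z\in Z'$ is at most
$$
C2^{-kp}l(Q_0)^\lm\sum_j2^{-c|k-j|}y_j.
$$
Young's inequality for sequences now gives \eqref{4.7}. \qed

\subsection{Proof of Theorem \ref{thm4.1} (II) and (III)}
For (II), choose $\theta$ with $r_1<p/(1-\theta)<r_2$ and apply Proposition \ref{prp4.2}.

Let $p\le s<p+\lm/n$, and choose $\gamma$ with $(s-1)n<\gamma<(p-1)n+\lm$. Proposition \ref{prp4.2} applies to $w_\gamma$ with both exponents $p$ and $s$. It shows that $w_\gamma\in\cW_{p,\infty}\setminus\cW_{s,s}$.

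Now let $s\ge p+\lm/n$ and $w\in\cW_{p,\infty}$. By \cite[Proposition 3.1]{DR1}, the weak type implies $w\in A_{p+\lm/n}\subset A_s$. Let $\|f\|_{L^{s,\lm}(w)}\le1$ and let $Q_0$ be a cube. Muckenhoupt's theorem gives $\int M[f1_{3Q_0}]^sw\le Cl(Q_0)^\lm$. For $Q\supset Q_0$, Jensen's inequality and condition (b), applied to $|f|^{s/p}$, give
$$
\Big(\fint_Q|f|\Big)^s\le\Big(\fint_Q|f|^{s/p}\Big)^p\le C\frac{l(Q_0)^\lm}{w(Q_0)}.
$$
This controls $M[f1_{\R^n\setminus3Q_0}]$ on $Q_0$. Hence $w\in\cW_{s,s}$. \qed

\section{Appendix}\label{sec5}
We show that two conditions simpler than (c) do not characterize \eqref{1.1}. Throughout, $1<p<\infty$, $q=p$, $\mu=\lm$ and $\al=0$.

Both examples use the same construction. Let $u=1_D$, and let $\{T\}$ be disjoint cubes with $\operatorname{dist}(T,D)\ge l(T)$. In each $T$ take a subcube $S_T$, and put $f_T=(|T|/|S_T|)1_{S_T}$. Let $v=1$ off $\bigcup S_T$. On $S_T$ let $v$ be the constant for which $\int f_T^pv=l(S_T)^\lm$. Then $\int_Qf_T^pv\le l(Q)^\lm$ for every cube $Q$.

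If a cube $Q$ meets both $D$ and $T$, then $T\subset3Q$. By H\"older's inequality on each $S_T$, it follows that
\begin{equation}\label{5.1}
Mf\le M[fv^{1/p}]+3^n\sup_T\Big(l(S_T)^{-\lm}\int_{S_T}|f|^pv\Big)^{1/p}\quad\text{on }D.
\end{equation}
By \cite{CF}, the first term has norm at most $C\|f\|_{L^{p,\lm}(v)}$ in $L^{p,\lm}(u)$. The supremum is at most $\|f\|_{L^{p,\lm}(v)}$.

\begin{proposition}\label{prp5.1}
There are weights $u,v$ for which \eqref{1.1} holds, while neither \eqref{1.3} nor \eqref{1.4} can be fulfilled with a constant $c$ independent of $Q_0$.
\end{proposition}

\begin{proof}
Given $K$, choose an integer $k$ so large that $L=k^{n/\lm}$ and $d=L/k$ satisfy $d\ge3^{K+1}$. Let $Z=d\{0,\dots,k-1\}^n$, $D=Z+[0,1)^n$ and $e=(1,\dots,1)$. Take the cubes
$$
T=z+3^je+[0,3^{j-1})^n,\qquad z\in Z,\quad1\le j\le K,
$$
with $l(S_T)^\lm=2^{-j}$. A cube $Q$ with $l(Q)\ge1$ meets at most $Cl(Q)^\lm$ of the cubes $z+[0,d)^n$, and a smaller cube meets at most $2^n$ of the $T$. Hence $\|1\|_{L^{p,\lm}(u)}\le C$ and $\|\sum f_T\|_{L^{p,\lm}(v)}\le C$. By \eqref{5.1}, inequality \eqref{1.1} holds with a constant independent of $K$.

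Let $Q_0=[0,L)^n$. Each of \eqref{1.3} and \eqref{1.4} implies $u(Q)\sg_b(Q)^{p-1}\le c^pL^\lm|Q|^p$ for $Q\subset Q_0$. By H\"older's inequality,
$$
\Big(\fint_Qg\Big)^pu(Q)\le c^pL^\lm\int_Qg^pbv\qquad(g\ge0).
$$
Take $g=f_T$ and $Q=z+[0,2\cdot3^j)^n$, so that the left side equals $6^{-np}$. Sum over the $KL^\lm$ cubes $T$ and use \eqref{2.1}. The result is $K\le Cc^p$.

To obtain a single pair of weights, choose $L=L_K$ with $L_{K+1}\ge10L_K$, translate the $K$th configuration by $2L_Ke$, and take the union. The separation of the cubes $T$ from $D$ and the bound $\|1\|_{L^{p,\lm}(u)}\le C$ persist. So \eqref{1.1} holds, while $K\le Cc^p$ for all $K$.
\end{proof}

\begin{proposition}\label{prp5.2}
There are pairs of weights which satisfy, with uniform constants, both \eqref{1.2} and
\begin{equation}\label{5.2}
\|1_QM\sg_{Q,s}\|_{L^{p,\lm}(u)}\le C\|\sg_{Q,s}\|_{L^{p,\lm}(v)}
\end{equation}
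for all grids, all $Q\in\cD$ and all $s>0$, but for which the norm of $M$ from $L^{p,\lm}(v)$ to $L^{(p,\infty),\lm}(u)$ is arbitrarily large.
\end{proposition}

\begin{proof}
Let $d$ be a large integer and $D=d\Z^n+[0,\frac14)^n$. Take the cubes $T=z+[\frac12,\frac34)^n$, $z\in\Z^n$, with concentric subcubes $S_T$ such that $l(S_T)^\lm=d^{-n}$.

The weight $v$ is $\Z^n$-periodic. So, if $l(Q)\ge1$, the function $\sg_{Q,s}^pv$ has the same integral over all unit cubes of $\cD(Q)$. Hence, for every $Q\in\cD$, the $p$th power of the supremum in \eqref{5.1} for $f=\sg_{Q,s}$ is at most
$$
C\min\big(1,d^nl(Q)^{\lm-n}\big)\|\sg_{Q,s}\|_{L^{p,\lm}(v)}^p.
$$
Since $\|1_Q\|_{L^{p,\lm}(u)}^p\le C(1+d^{-n}l(Q)^{n-\lm})$, we obtain \eqref{5.2}. Together with Lemma \ref{lem2.4}(ii) and (iv), this gives \eqref{1.2} for the cubes of all grids, and hence for all cubes.

Now let $L=d^{2n/(n-\lm)}$, and let $f$ be the sum of the $f_T$ with $z\in d\Z^n\cap[0,L)^n$. Then $\|f\|_{L^{p,\lm}(v)}\le C$, because $(l/d)^nd^{-n}\le l^\lm$ for $l\le L$. On the other hand, $Mf\ge4^{-n}$ on $D\cap[0,L)^n$, a set of measure at least $c(L/d)^n=cd^nL^\lm$. So the weak type norm is at least $cd^{n/p}$.
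\end{proof}

\end{document}
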